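\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrD{{\mathcal D}}
\def\scrL{{\mathcal L}}
\def\vol{\operatorname{vol}}
\def\SL{\operatorname{SL}}

\title{Arnold's problems on the density of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold asked for the typical density of the semigroup generated by $n$ large integers in the range below its conductor $N$. He conjectured that the density at $tN$ is $t^{n-1}$, and that the semigroup fills the fraction $1/n$ of this range. We answer both questions for every $n\geq3$. The density converges in distribution to a random profile which lies strictly above $t^{n-1}$. Its mean is asymptotic to an explicit multiple of $t^{n-1}\log(1/t)$ as $t\to0$. The mean occupied fraction has order $(\log n)/n$, and is $0.48844\ldots$ for three generators, a value we obtain in closed form.
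\end{abstract}

\maketitle

The non-negative integer combinations of coprime positive integers $a_1,\ldots,a_n$ form a semigroup $S$, which contains all integers from some point on. The least such point is the conductor $N$, and $N-1$ is the Frobenius number. Both $N$ and the part of $S$ below $N$ depend erratically on the generators, and Arnold \cite{A1}, \cite[Problems 1999-8, 1999-9, 1999-10]{A2} proposed to study them on average over large generators. His first problem concerns the size of $N$. The second asks for the fraction of $[0,N)$ that is occupied by $S$, with the conjectured answer $1/n$. The third asks for the density of $S$ near the point $tN$, with the conjectured answer $t^{n-1}$. For $n=2$ the fraction is $1/2$ by Sylvester's theorem.

The first problem is well understood. After the work of Bourgain and Sinai \cite{BS}, the limit distribution of the normalized conductor was found for $n=3$ by Shchur, Sinai and Ustinov \cite{SSU} and for all $n$ by Marklof \cite{M}. Str\"ombergsson \cite{St} determined its tail. Less is known about the other two problems. Fel \cite{F} argued against the conjectures for three generators, and Vorob'ev \cite{V} found the mean number of gaps of $S$ in that case. For general $n$, Zhai \cite{Z} proved that the occupied fraction is asymptotically at least $1/n$.

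In the present paper we solve the second and third problem for all $n\geq3$. The existence of the limit is a short deduction from Marklof's equidistribution theorem, close to the treatment of distances in random circulant graphs by Marklof and Str\"ombergsson \cite{MS}. Most of the paper is devoted to evaluating that limit. We show that both conjectures fail for almost all generators, compute the mean fraction for $n=3$, and find logarithmic corrections to Arnold's predictions as $t\to0$ and as $n\to\infty$.

\centerline{-----}

The plan is as follows. We first attach a density profile to every euclidean lattice and compare it with the density of a semigroup. We then prove the limit theorem and the failure of the conjectures. The last three parts treat three generators, small $t$, and large $n$, respectively.

\centerline{-----}

Put $d=n-1\geq2$. Let $X$ be the space of lattices of covolume one in $\RR^d$, and $\mu$ its $\SL(d,\RR)$-invariant probability measure. Implied constants may depend on $n$, except in the last part of the paper. We write $|x|=x_1+\cdots+x_d$ for the sum of the coordinates, and
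\[
\Delta=\{x\in\RR_{\geq0}^d:|x|\leq1\}.
\]
For $\Lambda\in X$, let $V_\Lambda(s)$ be the volume of the image of $s\Delta$ in $\RR^d/\Lambda$. Let $\rho=\rho(\Lambda)$ be the least $s$ with $s\Delta+\Lambda=\RR^d$. Note that $\rho\geq(d!)^{1/d}\geq1$. We define
\begin{equation}
v_\Lambda(t)=V_\Lambda(t\rho)\quad(0\leq t\leq1),\qquad
\sigma(\Lambda)=\int_0^1v_\Lambda(t)\,dt .
\end{equation}
These definitions extend to lattices of any covolume by scaling.

Order $\RR^d$ by the value of $|x|$, breaking ties lexicographically. Each coset of $\Lambda$ has a least element in $\RR_{\geq0}^d$, and these elements form a fundamental domain $\Omega$. The order is translation invariant, so $x\in\Omega$ and $0\leq y\leq x$ (coordinatewise) imply $y\in\Omega$. Also $\Omega\supset\epsilon\Delta$ for some $\epsilon>0$, since $\Lambda$ is discrete. We have
\begin{equation}\label{omega}
V_\Lambda(s)=\vol(\Omega\cap s\Delta),\qquad
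\rho=\sup_{x\in\Omega}|x|,\qquad
\sigma(\Lambda)=1-\frac1\rho\int_\Omega|x|\,dx .
\end{equation}
For $u\in\Delta$ with $|u|=1$ put $r(u)=\sup\{r:ru\in\Omega\}\in(0,\rho]$. Then
\begin{equation}\label{radial}
V_\Lambda(s)=\frac1{d!}\int\min(r(u),s)^d\,du,
\end{equation}
where $du$ is the uniform probability measure on this facet of $\Delta$.

\begin{lem}\label{cont}
For $0\leq s<s'$ we have
\begin{equation}\label{lip}
V_\Lambda(s)\ll s/\rho,\qquad 0\leq V_\Lambda(s')-V_\Lambda(s)\ll(s'-s)/\rho .
\end{equation}
The map $\Lambda\mapsto v_\Lambda$ is continuous from $X$ to $\mathrm C[0,1]$.
\end{lem}

\begin{proof}
By Khinchin's flatness theorem (see \cite{KL}) there is a non-zero vector $\xi$ in the dual lattice such that the interval $\xi\cdot\Delta$ has length $O(1/\rho)$. The map $y\mapsto\xi\cdot y$ takes Haar measure on $\RR^d/\Lambda$ to Haar measure on $\RR/\ZZ$, which gives the first bound. By \eqref{radial} the function $V_\Lambda(s)/s^d$ is non-increasing. Hence
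\[
V_\Lambda(s')-V_\Lambda(s)\leq V_\Lambda(s')\bigl(1-(s/s')^d\bigr)\leq d\,V_\Lambda(s')\,\frac{s'-s}{s'},
\]
and the second bound follows from the first.

If $g\in\SL(d,\RR)$ is close to the identity, then $\Delta g^{-1}$ contains a translate of $(1-\epsilon)\Delta$ and lies in a translate of $(1+\epsilon)\Delta$. Thus $V_{\Lambda g}(s)$ lies between $V_\Lambda((1-\epsilon)s)$ and $V_\Lambda((1+\epsilon)s)$, and $\rho(\Lambda g)/\rho(\Lambda)=1+O(\epsilon)$. Continuity now follows from \eqref{lip}.
\end{proof}

Let $a=(a_1,\ldots,a_n)$ be a primitive vector of integers $\geq2$, with semigroup $S$ and conductor $N$. We relabel the generators so that $a_n$ is the largest. The two quantities in Arnold's problems are
\begin{equation}
\sigma_a=\frac{\#\bigl(S\cap[0,N)\bigr)}N,\qquad
\omega_a(t)=\frac{\#\bigl(S\cap(tN-a_n,tN]\bigr)}{a_n}\quad(0\leq t\leq1).
\end{equation}
The window in the second formula is short compared with $N$ for typical large $a$. Put $A=a_1+\cdots+a_n$, $P=a_1\cdots a_n$, and
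\begin{align}
M_a&=\{m\in\ZZ^d:a_1m_1+\cdots+a_dm_d\equiv0\bmod a_n\},\\
\Lambda_a&=P^{-1/d}\{(a_1m_1,\ldots,a_dm_d):m\in M_a\}.
\end{align}
Since $a$ is primitive, $M_a$ has index $a_n$ in $\ZZ^d$, and so $\Lambda_a\in X$.

\begin{lem}\label{compare}
If $AP^{-1/d}\leq\frac12$, then
\[
\sup_{0\leq t\leq1}|\omega_a(t)-v_{\Lambda_a}(t)|+|\sigma_a-\sigma(\Lambda_a)|\ll AP^{-1/d}.
\]
\end{lem}

\begin{proof}
For a residue class $c$ modulo $a_n$, let $w(c)$ be the least element of $S$ in $c$. An integer in $c$ belongs to $S$ if and only if it is at least $w(c)$. Therefore $\max_cw(c)=N-1+a_n$, and for real $l\geq0$,
\begin{equation}\label{apery}
\#\bigl(S\cap(l-a_n,l]\bigr)=\#\{c:w(c)\leq l\}.
\end{equation}
Write a point of $\RR^d$ as $P^{-1/d}\bigl(a_j(m_j+\theta_j)\bigr)_{j\leq d}$ with $m\in\ZZ^d$ and $\theta\in[0,1)^d$. It lies in $\RR^d_{\geq0}$ if and only if $m\geq0$. Its coset modulo $\Lambda_a$ is described by $\theta$ and the class $c$ of $\sum a_jm_j$. Hence the representative $x\in\Omega$ of this coset satisfies
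\[
P^{1/d}|x|=w(c)+a_1\theta_1+\cdots+a_d\theta_d .
\]
Taking the supremum gives Kannan's formula \cite{K}, $P^{1/d}\rho(\Lambda_a)=N-1+A$. In particular $N\geq\frac12P^{1/d}$.

Under Haar measure the pair $(c,\theta)$ is uniformly distributed. So \eqref{apery} yields
\[
V_{\Lambda_a}\bigl(tNP^{-1/d}\bigr)\leq\omega_a(t)\leq V_{\Lambda_a}\bigl((tN+A)P^{-1/d}\bigr).
\]
Both arguments differ from $t\rho(\Lambda_a)$ by at most $AP^{-1/d}$, and \eqref{lip} gives the bound for $\omega_a$. Finally $\sigma_a=\int_0^1\omega_a(t)\,dt+O(a_n/N)$.
\end{proof}

\centerline{-----}

We now state the limit theorem. Fix a bounded set $\scrD\subset\RR_{>0}^n$ of positive volume whose boundary has measure zero. Let $\scrD_T$ be the set of primitive integer vectors in $T\scrD$ with all entries $\geq2$.

\begin{thm}\label{limit}
Let $a$ be uniformly distributed in $\scrD_T$, and let $\Lambda$ have distribution $\mu$. As $T\to\infty$, the pair $(\omega_a,\sigma_a)$ converges in distribution to $(v_\Lambda,\sigma(\Lambda))$, with respect to the supremum norm in the first component. In particular, the averages of $\omega_a(t)$ and $\sigma_a$ over $\scrD_T$ converge to
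\begin{equation}
\Phi_n(t)=\int_Xv_\Lambda(t)\,d\mu(\Lambda)\qquad\text{and}\qquad
\sigma_n=\int_0^1\Phi_n(t)\,dt,
\end{equation}
respectively. These limits do not depend on $\scrD$.
\end{thm}

Arnold's weak asymptotics are averages over neighbourhoods of a point $Tx$ on a fixed ray. Taking for $\scrD$ small balls about $x$, we see by a diagonal argument that Theorem \ref{limit} also holds for neighbourhoods of radius $\epsilon(T)T$, provided $\epsilon(T)\to0$ sufficiently slowly. We make no claim about smaller neighbourhoods.

\begin{proof}[Proof of Theorem \ref{limit}]
Splitting $\scrD$ and permuting coordinates, we may assume that $x_n$ is the largest coordinate throughout $\scrD$. Marklof's theorem \cite{M}, in the form given in \cite{MS}, then states that for every bounded continuous $f:\scrD\times X\to\RR$,
\begin{equation}
\lim_{T\to\infty}\frac1{\#\scrD_T}\sum_{a\in\scrD_T}f\bigl(T^{-1}a,\,a_n^{-1/d}M_a\bigr)
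=\frac1{\vol\scrD}\int_\scrD\int_Xf(x,\Lambda)\,d\mu(\Lambda)\,dx .
\end{equation}
The lattice $\Lambda_a$ is the image of $a_n^{-1/d}M_a$ under a diagonal matrix of determinant one, which is a continuous function of $T^{-1}a$. Since $\mu$ is invariant, $\Lambda_a$ converges in distribution to $\Lambda$. By Lemma \ref{cont}, $(v_{\Lambda_a},\sigma(\Lambda_a))$ converges in distribution to $(v_\Lambda,\sigma(\Lambda))$.

Outside an arbitrarily small proportion of $\scrD_T$ we have $P\gg T^n$, and then $AP^{-1/d}\ll T^{-1/d}$. Lemma \ref{compare} completes the proof.
\end{proof}

\begin{thm}\label{strict}
For every $\Lambda\in X$ and $0<t<1$ we have $v_\Lambda(t)>t^{n-1}$, and hence $\sigma(\Lambda)>1/n$. Thus, for each fixed $t\in(0,1)$, the proportion of $a\in\scrD_T$ with
\[
\omega_a(t)>t^{n-1}\qquad\text{and}\qquad\sigma_a>1/n
\]
tends to one, and $\Phi_n(t)>t^{n-1}$, $\sigma_n>1/n$. Moreover $\sigma_a$ does not converge in probability to any constant.
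\end{thm}

The non-strict inequality for $\sigma(\Lambda)$ is the continuous form of the bound in \cite{Z}.

\begin{proof}
By \eqref{radial},
\[
\frac{v_\Lambda(t)}{t^d}=\frac1{d!}\int\min\Bigl(\frac{r(u)}t,\rho\Bigr)^ddu\geq\frac1{d!}\int r(u)^d\,du=1 .
\]
Since $r(u)>0$, equality forces $r(u)=\rho$ almost everywhere. Then $\rho\Delta+\Lambda$ would be a tiling. This is impossible for $d\geq2$, because a convex lattice tile is centrally symmetric. The statements about $a$ follow from Theorem \ref{limit}.

The function $\sigma(\Lambda)$ is continuous and $\mu$ has full support. For the last claim it therefore suffices to find two lattices with different values. For $\ZZ^d$ the domain $\Omega$ is a cube, and $\sigma=\frac12$. For
\[
\{m\in\ZZ^2:m_1+2m_2\equiv0\bmod3\}\times\ZZ^{d-2}
\]
it is the product of an L-shaped union of three unit squares and a cube. Here $\rho=d+1$, the mean of $|x|$ over $\Omega$ is $\frac53+\frac{d-2}2$, and $\sigma=\frac{3d+2}{6d+6}<\frac12$.
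\end{proof}

\centerline{-----}

For three generators the mean fraction can be given in closed form. Let $\chi$ be the non-trivial character modulo $3$, and put
\[
\scrL=\sum_{j=1}^\infty\frac{\chi(j)}{j^2}=\int_0^1\frac{-\log x}{1+x+x^2}\,dx=0.781302\ldots
\]

\begin{thm}\label{three}
We have
\begin{equation}
\sigma_3=\frac12-\frac{12\log2}{\pi^2}+\frac{21\,\scrL}{2\pi^2}=0.48844\ldots
\end{equation}
\end{thm}

The proof uses the classical fact that $\Omega$ is L-shaped in the plane \cite{WC}, in coordinates which make the three generators symmetric.

\begin{proof}
For $p_1,p_2,p_3,\tau>0$ consider the lattice with basis
\[
b_1=(p_2+p_3+\tau,\,-p_3-\tau),\qquad b_2=(-p_3,\,p_1+p_3+\tau).
\]
Its covolume is
\[
D=p_1p_2+p_2p_3+p_3p_1+\tau(p_1+p_2+p_3)+\tau^2 .
\]
The vectors $b_1$, $b_2$ and $b_1+b_2=(p_2+\tau,p_1)$ have positive coordinate sums. Subtracting one of them from a point of $\Omega$ must therefore lead out of $\RR_{\geq0}^2$. Hence $\Omega$ lies in the rectangle
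\[
[0,p_2+p_3+\tau)\times[0,p_1+p_3+\tau)
\]
with the upper right corner of width $p_3$ and height $p_3+\tau$ removed. This region has area $D$, so it equals $\Omega$ up to a null set. We read off $\rho=p_1+p_2+p_3+2\tau$ and
\[
\int_\Omega|x|\,dx=\tfrac12D\rho+\tfrac12p_1p_2p_3 .
\]
Thus, by \eqref{omega},
\begin{equation}\label{sigmaL}
\sigma=\frac12-\frac{p_1p_2p_3}{2D\rho}.
\end{equation}

The region $\Omega$ determines the four parameters, so different parameters give different lattices. Interchanging the two coordinates gives a second family with the same values of $\sigma$. It is disjoint from the first, since its removed corner is wider than it is high.

We use Siegel's description of $\mu$ \cite{Si}. Choose one positively oriented basis matrix $B$ for each lattice in a Borel set $E\subset X$. Then $\{rB:0<r\leq1\}$ has Lebesgue measure $\frac{\pi^2}{12}\mu(E)$. The map from $(p_1,p_2,p_3,\tau)$ to the entries of $b_1,b_2$ has Jacobian $\pm1$. Normalize $\rho=1$, so that $0<\tau<\frac12$ and $p_1+p_2+p_3=1-2\tau$. Integration along rays shows that the two families together carry the measure
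\begin{equation}\label{haar}
\frac6{\pi^2}\,\frac{dp_1\,dp_2\,d\tau}{D^2}.
\end{equation}
We will see below that its total mass is one, so the two families fill $X$ up to a null set.

Fix $\tau$, and put
\[
e=1-2\tau,\quad k=\tau(1-\tau),\quad w=1-k,\quad L=\log\frac{1-\tau}\tau,\quad m=\frac e3 .
\]
Note that $e^2=1-4k$. On the triangle $\{p_j>0,\ \sum p_j=e\}$ write $q_j=p_j-m$ and $Q=\frac12\sum q_j^2$. Then
\begin{equation}\label{DQ}
D=D_0-Q,\quad D_0=\frac w3,\qquad p_1p_2p_3=m(m^2-D_0)+mD+q_1q_2q_3 .
\end{equation}
On the side $p_3=0$ we have $D=u(1-u)$, where $u=p_1+\tau\in(\tau,1-\tau)$. So along each side
\[
\int\frac{du}D=2L,\qquad M:=\int\frac{du}{D^2}=\frac{2e}k+4L .
\]
The sector over a side, seen from the centre of the triangle, has area element $m\,r\,dr\,du$ with $0<r<1$. Integrating first over $r$ we obtain
\begin{equation}\label{K23}
\iint\frac{dp_1\,dp_2}{D^2}=\frac{eL}{D_0},\qquad
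\iint\frac{dp_1\,dp_2}{D^3}=\frac{eM}{4D_0}+\frac{eL}{2D_0^2}.
\end{equation}
Since $dw=-e\,d\tau$ and $dL=-d\tau/k$, integration by parts gives
\[
\int_0^{1/2}\frac{3eL}w\,d\tau=-3\int_0^1\log\Bigl(\frac{1+\tau^3}{1+\tau}\Bigr)\frac{d\tau}\tau=\frac{\pi^2}6 .
\]
This confirms that \eqref{haar} is a probability measure.

The cubic $q_1q_2q_3$ is harmonic in the plane of the triangle, so that
\[
\frac{q_1q_2q_3}{D^3}=\frac16\operatorname{div}\frac{\nabla(q_1q_2q_3)}{D^2}.
\]
On the side $p_3=0$ its derivative along the outward vector $(1,1,-2)$ is $3m^2-2p_1p_2=D_0+k-2D$. The divergence theorem gives
\begin{equation}\label{Kq}
\iint\frac{q_1q_2q_3}{D^3}\,dp_1\,dp_2=\frac16\int\frac{D_0+k-2D}{D^2}\,du=\frac{(D_0+k)M-4L}6 .
\end{equation}
We combine \eqref{DQ}, \eqref{K23} and \eqref{Kq}. The coefficient of $M$ simplifies to $k/(4w)$, and the result is
\begin{equation}\label{J}
J(\tau):=\iint\frac{p_1p_2p_3}{D^3}\,dp_1\,dp_2=\frac e{2w}+\frac{3L}2\Bigl(2-\frac3w+\frac1{w^2}\Bigr).
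\end{equation}

It remains to integrate over $0<\tau<\frac12$. We have
\[
\int\frac ew\,d\tau=\log\frac43,\quad\int L\,d\tau=\log2,\quad
\int\frac Lw\,d\tau=\scrL,\quad\int\frac L{w^2}\,d\tau=\frac{2\scrL+\log3}3 .
\]
The third formula comes from the substitution $x=\tau/(1-\tau)$. For the fourth, note that $3w^{-2}-2w^{-1}$ is the derivative of $1-e/w$. Integration by parts then gives
\[
\int L\Bigl(\frac3{w^2}-\frac2w\Bigr)d\tau=\int\Bigl(\frac2{1-\tau}-\frac ew\Bigr)d\tau=\log3 .
\]
Hence $\int J\,d\tau=4\log2-\frac72\scrL$. By \eqref{sigmaL} and \eqref{haar} we have $\sigma_3=\frac12-\frac3{\pi^2}\int J\,d\tau$, as claimed.
\end{proof}

\centerline{-----}

We return to general $n$. For a fixed lattice and small $t$ we have $v_\Lambda(t)=t^d\rho^d/d!$, which has the shape predicted by Arnold. However $\rho^d$ has infinite mean, and the average profile acquires a logarithm.

\begin{thm}\label{small}
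For every $n\geq3$, as $t\to0$,
\begin{equation}
\Phi_n(t)=\frac{n(n-2)}{2\,\zeta(n-1)\,(n-1)!}\;t^{n-1}\log\frac1t+O(t^{n-1}).
\end{equation}
\end{thm}

\begin{proof}
Str\"ombergsson \cite{St} proved that, as $R\to\infty$,
\begin{equation}\label{tail}
\mu(\rho>R)=\kappa R^{-d}+O(R^{-d-1}),\qquad\kappa=\frac n{2\zeta(d)}.
\end{equation}
Take $R=t^{-(d-1)/d}$. By \eqref{lip} we have $v_\Lambda(t)\ll t$. So the lattices with $\rho>R$ contribute $O(tR^{-d})=O(t^d)$ to $\Phi_n(t)$.

Let $\lambda_1$ be the length of a shortest non-zero vector of $\Lambda$. We always have $v_\Lambda(t)\leq(t\rho)^d/d!$, with equality if $\lambda_1>2t\rho$. Hence
\begin{equation}\label{split}
\Phi_n(t)=\frac{t^d}{d!}\int_{\rho\leq R}\rho^d\,d\mu+O\bigl(t^d(1+I)\bigr),\qquad
I=\int_{\rho\leq R,\ \lambda_1\leq2t\rho}\rho^d\,d\mu .
\end{equation}
By \eqref{tail} the first integral is $\kappa d\log R+O(1)=\kappa(d-1)\log(1/t)+O(1)$, which gives the main term.

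To see that $I\ll1$ we integrate over a Siegel set. Let $\alpha_1,\ldots,\alpha_d$ be the Gram--Schmidt lengths of a reduced basis, and put $\beta_j=\alpha_j/\alpha_{j+1}\ll1$. Then $\lambda_1\asymp\alpha_1$ and $\rho\asymp\alpha_d$, and
\[
\frac{\alpha_1}{\alpha_d}=\prod_{j=1}^{d-1}\beta_j,\qquad\alpha_d^d=\prod_{j=1}^{d-1}\beta_j^{-j}.
\]
After integrating out the compact variables, $\mu$ is bounded by a constant multiple of $\prod_j\beta_j^{j(d-j)}\,d\beta_j/\beta_j$.

Put $\Pi=\beta_1\cdots\beta_{d-2}$, with $\Pi=1$ if $d=2$. The condition $\rho\leq R$ implies $\beta_{d-1}\gg t$, and $\lambda_1\leq2t\rho$ implies $\beta_{d-1}\ll t/\Pi$. In the integrand of $I$ the variable $\beta_j$ has exponent $j(d-j-1)$, which vanishes only for $j=d-1$. Therefore
\[
I\ll\int_{\beta_1,\ldots,\beta_{d-2}\ll1}\bigl(1+|\log\Pi|\bigr)\prod_{j=1}^{d-2}\beta_j^{j(d-j-1)}\frac{d\beta_j}{\beta_j}\ll1 .\qedhere
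\]
\end{proof}

\centerline{-----}

We finish with the case of many generators, where the limit $T\to\infty$ is taken first. In this part all constants are absolute.

\begin{thm}\label{large}
As $n\to\infty$,
\begin{equation}\label{order}
(1-o(1))\frac{\log n}n\leq\sigma_n\leq(2+o(1))\frac{\log n}n .
\end{equation}
The same bounds hold for $\sigma(\Lambda)$ with probability tending to one. For each fixed $x>0$, the quantity $V_\Lambda\bigl((d!\,x)^{1/d}\bigr)$ converges in probability to $1-e^{-x}$.
\end{thm}

Thus the conjectured fraction $1/n$ is too small by an unbounded factor. We do not determine the constant in \eqref{order}. The last statement says that, for many generators, the density of $S$ near $l$ is typically close to $1-\exp\bigl(-l^{n-1}/((n-1)!\,P)\bigr)$.

\begin{proof}
Put $\Theta=\rho^d/d!$ and $\eta=\frac d4\log\frac{27}{16}-3\log d$. For a Borel set $J\subset\RR^d$ let $\varepsilon(J,\Lambda)$ be the density of the complement of $J+\Lambda$. We use two known results. Rogers \cite{R} (see also \cite{ORW}) proved that
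\begin{equation}\label{rogers}
\int_X\varepsilon(J,\Lambda)\,d\mu=e^{-\vol J}+O(e^{-\eta})\qquad\text{if }\vol J\leq\eta .
\end{equation}
Ordentlich, Regev and Weiss \cite{ORW} proved, for every convex body and so for $\Delta$, that there are constants $c_1,\ldots,c_4>0$ with
\begin{equation}\label{orw}
\mu(\Theta>y)\leq c_1e^{-c_2y/d^2}\qquad\text{if }c_3d^2\leq y\leq c_4d^3 .
\end{equation}

Let $J=(d!\,x)^{1/d}\Delta$ with $0<x\leq\eta/2$, and write $U(x)=\varepsilon(J,\Lambda)=1-V_\Lambda((d!\,x)^{1/d})$. For each $\Lambda$, the average of $\varepsilon(J\cup(J+z),\Lambda)$ over $z$ in a ball tends to $U(x)^2$ as the radius grows. For large $z$ the set $J\cup(J+z)$ has volume $2x$. By \eqref{rogers} and dominated convergence, $U(x)$ therefore has mean $e^{-x}+O(e^{-\eta})$ and variance $O(e^{-\eta})$. This proves the last assertion.

Taking $x=\eta/4$, Chebyshev's inequality shows that $U(\eta/4)>0$, and hence $\Theta>\eta/4$, with probability $1-O(e^{-\eta/2})$. Taking $x=\log d$, we see that $U(\log d)\to0$ in probability. Put $t_0=((\log d)/\Theta)^{1/d}$, so that $v_\Lambda(t_0)=1-U(\log d)$. Since $v_\Lambda$ is non-decreasing, with probability tending to one
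\[
\sigma(\Lambda)\geq(1-t_0)\,v_\Lambda(t_0)\geq(1-o(1))\frac{\log d}d .
\]
This gives both lower bounds.

In the other direction, $v_\Lambda(t)\leq\min(1,\Theta t^d)$ gives
\[
\sigma(\Lambda)\leq1-\Theta^{-1/d}+\frac{\Theta^{-1/d}}{d+1}\leq\frac{1+\log\Theta}d .
\]
By \eqref{orw} we have $\Theta\leq d^2\log^2d$ outside a set of measure $o(1/d)$. Since $\sigma(\Lambda)\leq1$ on that set, both upper bounds follow.
\end{proof}

\end{document}
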